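# Trees are extremal: multivalued forbidden numbers of all simple three-rowed configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $\operatorname{forb}(m,s,F)$ exactly for every simple three-rowed $(0,1)$-matrix $F$ and all $m,s\ge3$. This includes the $3\times2$ matrix left open by Dillon and Sali, the smallest matrix whose multivalued forbidden number was unknown. We extend the method of marks from pairs of rows to triples, which leads to an optimisation problem of Peaslee, Sali and Yan. We prove their conjecture that binary trees are optimal for it, and we do so for every convex objective.

## 1. The problem and the results

An *$s$-matrix* has entries in $\{0,\dots,s-1\}$, and it is *simple* if its columns are distinct. Let $\operatorname{forb}(m,s,F)$ be the largest number of columns of a simple $m$-rowed $s$-matrix that has no row and column permutation of $F$ as a submatrix. Write $p\cdot F$ for $p$ copies of $F$ side by side. Throughout,
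$$s\ge3,\qquad u=s-1,\qquad v=s-2,\qquad L_m=u^m+mu^{m-1}.$$

The *support* of a column is the set of positions of its binary entries. Fixing the support and the entries outside it gives the bound of Dillon and Sali [3]:
$$\operatorname{forb}(m,s,F)\le\sum_{j=0}^m\binom mj v^{m-j}\operatorname{forb}(j,2,F).\tag{1}$$
As Section 6 shows, (1) is tight for all simple three-rowed $(0,1)$-matrices other than
$$M=\begin{bmatrix}0&1\\0&1\\1&0\end{bmatrix}\qquad\text{and}\qquad Q=\begin{bmatrix}0&1&0&1\\0&1&1&0\\1&0&0&1\end{bmatrix}.$$

### Best previous results

The problem for $M$ was left open in [3] and is the subject of the paper [5] of Peaslee, Sali and Yan.

A *triangle choice* on $[m]$ chooses one pair from each triple. The *load* $\mu(e)$ of a pair $e$ is the number of triples choosing it. Let $H(m,\alpha)$ be the maximum of $\sum_e\alpha^{\mu(e)}$ over all triangle choices.

Given a rooted binary tree with leaf set $[m]$, let $C(e)$ be the set of leaves below the lowest common ancestor of the pair $e$. Each triple has exactly one pair $e$ for which the third vertex lies outside $C(e)$. Choosing that pair defines a *tree choice*, in which
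$$\mu(e)=m-|C(e)|.\tag{2}$$
Let $H_2(m,\alpha)$ be the maximum of $\sum_e\alpha^{\mu(e)}$ over tree choices. It is proved in [5] that
$$L_m+v^{m-2}H_2(m,u/v)\le \operatorname{forb}(m,s,M)\le L_m+v^{m-2}H(m,u/v).$$
The estimates there place $\operatorname{forb}(m,3,M)/(m2^{m-1})$ asymptotically between $1.3907\ldots$ and about $1.433$. The authors conjecture that trees are optimal in this case.

For $Q$, the best upper bound I know is (1) with the binary value $\lfloor j^2/4\rfloor+j+1$ (see [2, 4]). It exceeds the true value by $\Theta(mu^m)$.

This account of the literature is from memory, and I know of no later improvement. No proof below relies on the quoted results about $M$ or $Q$.

### New results

**Theorem 1.** For every convex $\varphi:\{0,\dots,m-2\}\to\mathbb R$, the maximum of $\sum_e\varphi(\mu(e))$ over all triangle choices is attained by a tree choice. In particular, $H(m,\alpha)=H_2(m,\alpha)$ for all $m$ and all $\alpha>0$.

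Set $A_1=B_1=0$, and for $m\ge2$ define
$$A_m=\max_{\substack{a+b=m\\a,b\ge1}}\left(u^bA_a+u^aA_b+ab\,v^{m-2}\right),$$
$$B_m=v^{\lceil m/2\rceil}B_{\lfloor m/2\rfloor}+v^{\lfloor m/2\rfloor}B_{\lceil m/2\rceil}+\lfloor m^2/4\rfloor u^{m-2}.$$

**Theorem 2.** For all $m,s\ge3$,
$$\operatorname{forb}(m,s,M)=L_m+A_m,\qquad \operatorname{forb}(m,s,Q)=L_m+B_m.$$
More generally, whenever $v^{m-3}\ge p-1$,
$$\operatorname{forb}(m,s,p\cdot M)=L_m+A_m+3(p-1)\binom m3,$$
$$\operatorname{forb}(m,s,p\cdot Q)=L_m+B_m+2(p-1)\binom m3.$$

For example, $\operatorname{forb}(m,3,M)=24,\,60,\,142,\,329,\,748,\,1680$ for $m=3,\dots,8$.

**Theorem 3.** Put
$$c_s=\max_{1\le n\le3v}\left(\frac{v^2A_n}{nu^n}+n\sum_{j\ge1}2^{j-2}(v/u)^{2^jn}\right).$$
Then
$$\operatorname{forb}(m,s,M)=\left(1+\frac{uc_s}{v^2}\right)mu^{m-1}+O_s(u^m).$$
For $s=3$ the maximum is attained at $n=1$, so
$$\lim_{m\to\infty}\frac{\operatorname{forb}(m,3,M)}{m2^{m-1}}=1+\sum_{j\ge1}2^{j-1-2^j}=1.390747\ldots.$$
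For infinitely many $s$, the term $n=1$, which corresponds to perfect binary trees, is not the maximum.

**Theorem 4.** Let $F$ be a nonempty simple three-rowed $(0,1)$-matrix, with $n_i$ columns containing exactly $i$ ones. For $m,s\ge3$, its forbidden number is given by the first applicable line below. Equality of matrices is up to row and column permutations.

| Case | Condition | $\operatorname{forb}(m,s,F)$ | $t$ |
|---|---|---|---|
| I | $n_i=\binom3i$ for some $i$ | $L_m+\binom m2u^{m-2}$ | 1 |
| II | $F=Q$ | $L_m+B_m$ | 2 |
| III | $\max(n_1,n_2)=2$ | $2mu^{m-1}+v^m$ | 2 |
| IV | $F=M$ | $L_m+A_m$ | 3 |
| V | otherwise | $L_m+u^m-v^m-mv^{m-1}$ | 3 |

If $v^{m-3}\ge8(p-1)\binom m3$, which holds for $s\ge4$ and large $m$, then
$$\operatorname{forb}(m,s,p\cdot F)=\operatorname{forb}(m,s,F)+t(p-1)\binom m3.$$

Lines II and IV are the new ones. The other three follow from the method of [3] and binary values in [2], and I include their proofs for completeness.

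### Method

The source paper [6], building on [3], treats two-rowed configurations. It *marks* a rare pattern on each pair of rows and bounds the marked and unmarked columns separately. This reduces the problem to an optimisation over markings, whose bound is then attained using a linear order on the rows and columns with a single mark.

We follow that scheme on triples. We also use down-compression (Alon [1], Frankl [4]) and a weighted form of Zykov's symmetrisation. The link between $M$ and triangle choices, and the tree construction for $M$, are due to [5]. We reprove them in a form that also handles $Q$ and multiples.

## 2. From marks to triangle choices

We regard a simple matrix as a set of columns. A *pattern* on a triple of rows is a word in $\{0,1\}^3$. A *marking* specifies a set of marked patterns on each triple. A column is *unmarked* if it shows no marked pattern on any triple.

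The six nonconstant patterns form three complementary pairs. Under row permutations, $M$ becomes any one of these pairs, and $Q$ becomes the union of any two. Call a pattern on a triple *rare* if at most $p-1$ columns show it. Then:

* A matrix avoids $p\cdot M$ exactly when, on every triple, all three complementary pairs contain a rare pattern.
* A matrix avoids $p\cdot Q$ exactly when, on every triple, at least two complementary pairs contain a rare pattern.

Put $t_M=3$ and $t_Q=2$, and define the convex functions
$$\varphi_M(x)=u^xv^{m-2-x},\qquad \varphi_Q(x)=v^xu^{m-2-x}.$$

**Lemma 5.** For $F\in\{M,Q\}$,
$$\operatorname{forb}(m,s,p\cdot F)\le L_m+\max\sum_e\varphi_F(\mu(e))+t_F(p-1)\binom m3,$$
where the maximum is over all triangle choices.

*Proof.* Take a matrix avoiding $p\cdot F$ and mark $t_F$ rare patterns on each triple. At most $t_F(p-1)\binom m3$ columns are marked. Let $\mathcal B$ be the set of unmarked columns of the matrix, and let $P_S$ be the set of patterns that $\mathcal B$ shows on the triple $S$. Then $|P_S|\le8-t_F$.

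To *compress* $\mathcal B$ at row $i$, change the entry in row $i$ from $1$ to $0$ in each column for which the resulting column is not already in $\mathcal B$. This preserves $|\mathcal B|$.

Compression does not increase $|P_S|$. This is clear if $i\notin S$. If $i\in S$, consider two patterns $y^0,y^1$ that differ only at $i$, where they equal $0$ and $1$ respectively. If $y^1$ occurs after compression, then both occurred before. If $y^0$ occurs after compression, then at least one occurred before.

Each nontrivial compression reduces the total number of ones. We may therefore assume that $\mathcal B$ is closed under changing a $1$ to a $0$. Each $P_S$ is now a down-set with at most six elements, so no column has three ones. At most $L_m$ columns have fewer than two ones. It remains to count, for each pair $e$, the columns whose ones are exactly at $e$.

Suppose $F=M$. A down-set with at most five elements contains at most one pattern with two ones. Let $S$ choose the positions of those ones, or any pair if there is no such pattern. A column with ones exactly at $e$ can have a $0$ at $k$ only if $e\cup\{k\}$ chooses $e$. So there are at most $u^{\mu(e)}v^{m-2-\mu(e)}$ such columns.

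Suppose $F=Q$. A down-set with at most six elements omits some pattern with two ones. Let $S$ choose the positions of the ones in such a pattern. A column with ones exactly at $e$ cannot have a $0$ at $k$ if $e\cup\{k\}$ chooses $e$. So there are at most $v^{\mu(e)}u^{m-2-\mu(e)}$ such columns. ∎

## 3. Proof of Theorem 1

Extend $\varphi$ linearly between consecutive integers. For a triangle choice $\sigma$, write $\Phi(\sigma)=\sum_e\varphi(\mu(e))$.

Call a partition $V_1,\dots,V_n$ of $[m]$ *compatible* with $\sigma$ if the following hold.

* **(a)** The restriction of $\sigma$ to each part is a tree choice.
* **(b)** A triple with exactly two vertices in one part chooses those two vertices.
* **(c)** For any three distinct parts, all triples meeting all three choose their pair from the same two parts.

In (c), we write $ij|k$ if the triples meeting $V_i,V_j,V_k$ choose the pair in $V_i\cup V_j$.

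The partition into singletons is compatible with every $\sigma$. We show that if an optimal choice has a compatible partition with $n\ge2$ parts, then some optimal choice has one with $n-1$ parts. At $n=1$, condition (a) gives the theorem.

Let $w_i=|V_i|$. By (b) and (c), every pair between $V_i$ and $V_j$ has load
$$\mu_{ij}=\sum_{k:\ ij|k}w_k.$$
The loads of pairs inside parts do not depend on the choices in (c). Number the parts so that $\mu_{12}$ is the largest of the $\mu_{ij}$.

**Step 1: we may assume that $12|k$ for every $k\ge3$.**

Suppose instead that $1k|2$; the case $2k|1$ is symmetric. Change this choice to $12|k$. The resulting change in $\Phi$ is
$$w_1w_2w_k\left(\frac{\varphi(\mu_{12}+w_k)-\varphi(\mu_{12})}{w_k}-\frac{\varphi(\mu_{1k})-\varphi(\mu_{1k}-w_2)}{w_2}\right).$$
This is nonnegative, because $\mu_{1k}\le\mu_{12}$ and $\varphi$ is convex. The choice remains optimal, the partition remains compatible, and $\mu_{12}$ remains largest. Repeat for each $k$, and call the resulting choice $\sigma$.

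**Step 2: merge $V_1$ and $V_2$.**

Let $W=V_1\cup V_2$. For $i\in\{1,2\}$, define $\sigma_i$ by making all of $W$ imitate $V_i$. Precisely, a triple meeting $W,V_k,V_l$, where $3\le k<l$, chooses as $\sigma$ would if its vertex in $W$ belonged to $V_i$. All other triples keep their choices.

The partition $W,V_3,\dots,V_n$ is compatible with $\sigma_i$. For (a), join the trees of $V_1$ and $V_2$ at a new root. Condition (b) follows from Step 1, and (c) holds by construction.

Put $\lambda_i=w_i/(w_1+w_2)$. We compare $\lambda_1\Phi(\sigma_1)+\lambda_2\Phi(\sigma_2)$ with $\Phi(\sigma)$ on three kinds of pairs.

*Pairs inside a part of the new partition.* No triple containing such a pair has changed, so its load is unchanged.

*Pairs between $W$ and $V_k$.* Since $12|k$, the part $V_2$ contributes nothing to $\mu_{1k}$, and $V_1$ contributes nothing to $\mu_{2k}$. Hence in $\sigma_i$ all these pairs have load exactly $\mu_{ik}$. Their averaged contribution is
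$$\sum_{i=1}^2\lambda_i(w_1+w_2)w_k\varphi(\mu_{ik})=w_1w_k\varphi(\mu_{1k})+w_2w_k\varphi(\mu_{2k}),$$
which is their contribution to $\Phi(\sigma)$.

*Pairs between $V_k$ and $V_l$, with $3\le k<l$.* Let $\varepsilon_i=1$ if $kl|i$, and $\varepsilon_i=0$ otherwise. Write $\mu_{kl}=\rho+w_1\varepsilon_1+w_2\varepsilon_2$. In $\sigma_i$ the load is $\rho+(w_1+w_2)\varepsilon_i$. The $\lambda$-weighted average of these two loads is $\mu_{kl}$. By convexity, the averaged contribution is at least the original one.

Thus $\lambda_1\Phi(\sigma_1)+\lambda_2\Phi(\sigma_2)\ge\Phi(\sigma)$. So one of $\sigma_1,\sigma_2$ is optimal, and it has a compatible partition with $n-1$ parts. ∎

## 4. Every tree choice can be realised

**Lemma 6.** Let $F\in\{M,Q\}$ and $v^{m-3}\ge p-1$. For every tree choice,
$$\operatorname{forb}(m,s,p\cdot F)\ge L_m+\sum_e\varphi_F(\mu(e))+t_F(p-1)\binom m3.$$

*Proof.* Number the leaves from left to right, so that each $C(e)$ is an interval. A triple $i<j<k$ then chooses $ij$ or $jk$. An *inversion* of a column $x$ is a pair $i<j$ with $x_i=0$ and $x_j=1$.

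For $M$, mark the patterns with an inversion on an unchosen pair. For $Q$, mark those with an inversion on the chosen pair. Explicitly:

| Chosen pair of $i<j<k$ | Marked for $M$ | Marked for $Q$ |
|---|---|---|
| $ij$ | $001,\ 011,\ 101$ | $010,\ 011$ |
| $jk$ | $001,\ 010,\ 011$ | $001,\ 101$ |

In each case the $t_F$ marked patterns lie in different complementary pairs. So a matrix in which all marked patterns are rare avoids $p\cdot F$. We take the following columns.

*Columns without inversions.* These are unmarked. On a support of size $j$ there are $j+1$ binary words without inversions, so the number of these columns is $\sum_j\binom mj(j+1)v^{m-j}=L_m$.

*Further unmarked columns when $F=M$.* For each $e=\{i<j\}$, take all columns such that:

* $x_i=0$ and $x_j=1$;
* the other entries in $C(e)$ are nonbinary;
* the entries before $C(e)$ differ from $0$, and those after $C(e)$ differ from $1$.

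There are $u^{m-|C(e)|}v^{|C(e)|-2}=\varphi_M(\mu(e))$ of them. Their only inversion is $e$, so different pairs give different columns. Every triple in the support that contains $e$ has its third vertex outside $C(e)$, and so chooses $e$. Hence these columns are unmarked.

*Further unmarked columns when $F=Q$.* For $e=\{i<j\}$, let $I\ni i$ and $J\ni j$ be the leaf sets of the two children of the lowest common ancestor of $e$. Take all columns such that:

* $x_i=0$ and $x_j=1$;
* all entries outside $I\cup J$ are nonbinary;
* within $I$, the entries before $i$ differ from $0$ and those after $i$ differ from $1$;
* within $J$, the entries before $j$ differ from $0$ and those after $j$ differ from $1$.

There are $v^{m-|C(e)|}u^{|C(e)|-2}=\varphi_Q(\mu(e))$ of them. Every inversion $e'$ runs from $I$ to $J$, so $C(e')=I\cup J$ contains the support. Thus no triple in the support chooses an inversion, and the column is unmarked.

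Such a column determines $I$ and $J$, through any of its inversions. It then determines $i$ as the first zero in $I$ and $j$ as the last one in $J$. So different pairs again give different columns.

*Columns with one mark.* For each triple $S$ and each marked pattern on $S$, take $p-1$ of the $v^{m-3}$ columns that show this pattern and have support exactly $S$. These columns show no pattern on any other triple.

Every marked pattern now occurs exactly $p-1$ times, and the number of columns is as claimed. ∎

## 5. Optimising the tree

For $z>0$, let $f_z(m)$ be the maximum of $\sum_ez^{|C(e)|}$ over binary trees with $m$ leaves. Set $f_z(0)=f_z(1)=0$. Splitting at the root gives, for $m\ge2$,
$$f_z(m)=\max_{\substack{a+b=m\\a,b\ge1}}\big(f_z(a)+f_z(b)+abz^m\big).\tag{3}$$
For fixed $m$ and real $x<m$, put
$$S(x)=\frac{z^m-z^x}{m-x}=\ln z\int_0^1z^{(1-\tau)m+\tau x}\,d\tau.$$
The integral shows that $S$ is strictly increasing if $z\ne1$, and convex if $z>1$.

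**Lemma 7.** If $z>1$, the split $(\lfloor m/2\rfloor,\lceil m/2\rceil)$ attains the maximum in (3).

*Proof.* Write $f=f_z$ and use induction on $m$. Let $(x,y)$ be an optimal split with $x\le y$. We may assume $y\ge x+2$. Put
$$a=\lfloor x/2\rfloor,\quad b=\lceil x/2\rceil,\quad c=\lfloor y/2\rfloor,\quad d=\lceil y/2\rceil,$$
so that $0\le a\le b\le c\le d$. By induction,
$$f(x)=f(a)+f(b)+abz^x,\qquad f(y)=f(c)+f(d)+cdz^y,$$
where the first identity is trivial if $x=1$. Define
$$\begin{aligned}
K&=f(a)+f(b)+f(c)+f(d)+(ab+ac+ad+bc+bd+cd)z^m,\\
D&=ab(c+d)\,S(a+b)+cd(a+b)\,S(c+d),\\
D'&=ad(b+c)\,S(a+d)+bc(a+d)\,S(b+c).
\end{aligned}$$
Then $f(m)=K-D$. Regrouping the four pieces shows that the split $(a+d,b+c)$ has value at least $K-D'$. Its two sizes differ by at most one, so it suffices to prove $D'\le D$.

Let $\ell$ be the affine function that agrees with $S$ at $a+b$ and $c+d$. It has slope $\beta>0$, and $S\le\ell$ on $[a+b,c+d]$. This interval contains $a+d$ and $b+c$. So replacing $S$ by $\ell$ leaves $D$ unchanged and does not decrease $D'$. The coefficients in $D$ and in $D'$ have the same sum, so the constant term of $\ell$ cancels. Therefore
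$$\begin{aligned}
D-D'&\ge\beta\big[(ab+cd)(a+b)(c+d)-(ad+bc)(a+d)(b+c)\big]\\
&=\beta(ac+bd)(c-a)(d-b)\ \ge\ 0.\qquad∎
\end{aligned}$$

### Proof of Theorem 2

By Theorem 1, the upper bound of Lemma 5 equals the lower bound of Lemma 6 for an optimal tree. By (2), the optimal values of $\sum_e\varphi_M(\mu(e))$ and $\sum_e\varphi_Q(\mu(e))$ are
$$u^mv^{-2}f_{v/u}(m)\qquad\text{and}\qquad v^mu^{-2}f_{u/v}(m).$$
The first equals $A_m$ by (3). The second equals $B_m$ by Lemma 7. For $p=1$, the condition $v^{m-3}\ge p-1$ always holds. ∎

### Proof of Theorem 3

Let $z=v/u=e^{-\theta}$ and $f=f_z$. Note that $\theta>1/u$. Define
$$g(x)=x^2\sum_{j\ge1}2^{j-2}z^{2^jx},\qquad h(n)=f(n)+g(n).$$
Then $c_s=\max_{1\le n\le3v}h(n)/n$, and
$$2g(x)=x^2z^{2x}+g(2x).\tag{4}$$
By Theorem 2, the asymptotic formula will follow from $f(m)=c_sm+O_s(1)$.

**An optimal split $a\le b$ in (3) satisfies $b\le2a$.** Suppose $b>2a$, and let $c\le d$ be an optimal split of $b$. Then $d>a$, and
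$$f(m)=f(a)+f(c)+f(d)+(ac+ad+cd)z^m-acd\,S(m-a).$$
Exchanging the subtrees of sizes $a$ and $d$ replaces $S(m-a)$ by the strictly smaller $S(m-d)$. This contradicts optimality.

**Upper bound.** Let $m>3v$, with optimal split $a\le b$. Then $a\ge m/3>v$, so $a\ge u$.

The second derivative of $x^2e^{-\kappa x}$ is $(\kappa^2x^2-4\kappa x+2)e^{-\kappa x}$, which is positive when $\kappa x\ge4$. Taking $\kappa=2^j\theta$ shows that $g$ is convex on $[2u,\infty)$. By (4), the AM–GM inequality and convexity,
$$g(a)+g(b)=\frac{a^2z^{2a}+b^2z^{2b}}2+\frac{g(2a)+g(2b)}2\ge abz^m+g(m).$$
Hence $h(m)\le h(a)+h(b)$. By induction,
$$f(m)\le h(m)\le c_sm\qquad\text{for all }m\ge1.\tag{5}$$

**Lower bound.** Equations (3) and (4) give $h(2n)\ge2h(n)$. Let $n_0\le3v$ attain $c_s$. Together with (5), this gives
$$f(2^jn_0)=c_s2^jn_0-g(2^jn_0)\qquad(j\ge0).$$
The function $f$ is nonnegative and superadditive. Expanding $\lfloor m/n_0\rfloor$ in binary therefore gives
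$$f(m)\ge c_s(m-n_0)-\sum_{j\ge0}g(2^jn_0)=c_sm-O_s(1).$$
The series converges because $g$ decays exponentially.

**The case $s=3$.** Here $h(1)=g(1)>0.195$ and $h(2)=2h(1)$. Also $h(3)=\tfrac12+g(3)<0.573<3h(1)$. So $c_3=g(1)$, which gives the stated limit.

**Large $s$.** For $x>0$ let $R(x)=\sum_{j\in\mathbb Z}2^jx\,e^{-2^jx}$. This function is continuous and satisfies $R(2x)=R(x)$. With $\omega=2\pi/\ln2$,
$$\int_1^2R(x)x^{i\omega-1}\,dx=\Gamma(1+i\omega)\ne0.$$
The integral would vanish for a constant function, so $R$ is not constant.

Let $x_0$ minimise $R$. The numbers $\log_2n$ are dense modulo $1$, so we can fix a positive integer $n$ with $R(nx_0)>R(x_0)$.

As $s\to\infty$, the sequence $\log_2\theta$ tends to $-\infty$ with consecutive differences tending to $0$. So along a subsequence it converges to $\log_2x_0$ modulo $1$. For each fixed $k$,
$$4\theta\,g(k)/k=R(k\theta)+O(k\theta).$$
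Along the subsequence we therefore eventually have $g(n)/n>g(1)$. By (5), $c_s\ge h(n)/n>g(1)=h(1)$ for these $s$. ∎

## 6. Proof of Theorem 4

Cases II and IV follow from Theorem 2.

In each other case we give families $\mathcal H_n\subseteq\{0,1\}^n$, for $n\ge0$, with three properties:

* deleting a coordinate maps $\mathcal H_n$ into $\mathcal H_{n-1}$;
* $\mathcal H_3$ avoids $F$ and has $8-t$ elements;
* $\operatorname{forb}(n,2,F)\le|\mathcal H_n|$.

Take all columns whose binary entries, read in order, form a word in one of these families. They show only patterns from $\mathcal H_3$ on each triple, so they avoid $F$ and attain (1). The formulas in the table then follow from the identity $\sum_j\binom mj\binom jiv^{m-j}=\binom miu^{m-i}$.

**Case I.** Choose $i$ with $n_i=\binom3i$, and a pattern $y$ with $i$ ones. Every row permutation of $F$ has $y$ as a column. Let $\mathcal H_n$ consist of the words that do not contain $y$ as a subsequence.

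Such a word is determined by the positions at which a greedy search for $y$ advances, and these can be any set of at most two positions. So $|\mathcal H_n|=1+n+\binom n2$. The Sauer–Shelah theorem says that any larger binary family shows all eight patterns on some triple, and so contains $F$.

**Case III.** By exchanging $0$ and $1$, assume $n_2=2$. Let $\mathcal H_n$ consist of the words with at most one $1$ and the words $1^a0^{n-a}$. Then $|\mathcal H_0|=1$ and $|\mathcal H_n|=2n$ for $n\ge1$. Only one word of $\mathcal H_3$ has exactly two ones, so $\mathcal H_3$ avoids $F$.

For the upper bound, let $U$ be the set of positions of the $1$ in the weight-one columns of $F$. Let $Z$ be the set of positions of the $0$ in its weight-two columns. Since $F\ne Q$, we can extend $U$ to a two-element set different from $Z$. So, up to permutation, $F$ is contained in the matrix $P$ with columns $100,110,010,011$.

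Given a family in $\{0,1\}^n$ avoiding $P$, let $\mathcal D$ be the set of words of length $n-1$ for which both extensions by a last coordinate belong to the family. If $|\mathcal D|\ge3$, then $\mathcal D$ shows at least three different words on some two coordinates. The projections of $P$ onto two rows are
$$\{10,11,01\},\qquad\{10,00,01\},\qquad\{00,10,11\}.$$
Up to swapping the coordinates, these are all the three-element subsets of $\{0,1\}^2$. The family would therefore contain $P$.

Hence $|\mathcal D|\le2$, so deleting the last coordinate loses at most two words. Induction from $n=1$ gives the bound $2n$.

**Case V.** Up to permutation, $F$ is contained in the matrix with columns $110,100$. By exchanging $0$ and $1$, assume $n_2=1$. Let $\mathcal H_n$ consist of the all-ones word and the words with at most one $1$. Then $\mathcal H_3$ avoids $F$. The sizes are $1$ and $2$ for $n=0,1$, and $n+2$ for $n\ge2$.

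For the upper bound, let $n\ge2$ and view the nonconstant columns of a binary matrix avoiding $F$ as subsets of $[n]$. Any two distinct such sets $X,Y$ are disjoint or have union $[n]$. In both cases $|X\cap Y|-|X||Y|/n<0$. So the vectors $\mathbf 1_X-(|X|/n)\mathbf 1$ have pairwise negative inner products in a space of dimension $n-1$. A $d$-dimensional Euclidean space contains at most $d+1$ such vectors. Adding the two constant columns gives the bound $n+2$.

**Multiples in Cases I, III and V.** For the lower bound, mark the $t$ patterns outside $\mathcal H_3$ on each triple. Then add $p-1$ single-mark columns for each of them, as in Lemma 6.

For the upper bound we use the stability principle of [6], that one local defect costs exponentially many columns. Take a matrix avoiding $p\cdot F$ and mark all its rare patterns. The unmarked columns avoid $F$.

If every triple has at most $t$ marked patterns, the claimed bound is immediate. Otherwise some triple has fewer than $8-t=\operatorname{forb}(3,2,F)$ unmarked patterns. The unmarked columns with that support then fall short of their term in (1) by at least $v^{m-3}$. Since (1) is tight for $F$, the total number of columns is at most
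$$\operatorname{forb}(m,s,F)-v^{m-3}+8(p-1)\binom m3\le\operatorname{forb}(m,s,F).\qquad∎$$

**Remark.** Let $G$ be any three-rowed $(0,1)$-matrix, and let $F$ consist of its distinct columns. Marking rare patterns gives $\operatorname{forb}(m,s,G)=\operatorname{forb}(m,s,F)+O_G(m^3)$. So Theorem 4 determines the exponentially large forbidden number of every three-rowed $(0,1)$-matrix, for every $s\ge3$, up to an additive $O(m^3)$. I do not determine that last term beyond the cases in Theorems 2 and 4.
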